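\documentclass[letterpaper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tail}{Tail}
\DeclareMathOperator{\pv}{p.v.}
\renewcommand{\d}{\,\mathrm{d}}

\begin{document}
\allowdisplaybreaks
\title[The nonlocal parabolic Harnack inequality by duality]{A short proof of the nonlocal parabolic Harnack inequality by duality}
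\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Harnack inequality of Kassmann and Weidner for nonlocal parabolic equations with measurable, time-dependent kernels. The constant stays bounded as the order of the operator tends to two, and tails are only assumed to be integrable in time. The main step is to apply a growth lemma to the backward Dirichlet problem. By duality, this bounds the mass and the tail of a supersolution at the same time.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of the Harnack inequality for the equation
\begin{align}\label{eq:PDE}
\partial_t u - L_t u = 0 \quad\text{in } I\times\Omega,
\qquad L_t u(x) = 2\pv\int_{\R^d}(u(y)-u(x))K(t;x,y)\d y,
\end{align}
where $I\subset\R$ is an open interval, $\Omega\subset\R^d$ is open and $d\ge1$. We fix $\alpha_0\in(0,2)$ and $0<\lambda\le\Lambda$. Throughout, the kernel $K$ is measurable and satisfies, for some $\alpha\in[\alpha_0,2)$,
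\begin{align}\label{eq:K}\tag{$K_{\asymp}$}
\lambda(2-\alpha)|x-y|^{-d-\alpha}\le K(t;x,y)=K(t;y,x)\le\Lambda(2-\alpha)|x-y|^{-d-\alpha}.
\end{align}
Solutions are understood in the weak sense of Definition~\ref{def:sol}. Suprema and infima are essential ones.

Kassmann and Weidner \cite{KaWe24} proved the Harnack inequality for \eqref{eq:PDE} with a constant that is \emph{robust}, that is, bounded as $\alpha\nearrow2$. Their proof builds on the full nonlocal Moser theory. We obtain their theorem from one De Giorgi recursion, one logarithmic estimate and one duality inequality. The only result we quote is the textbook theorem of J.-L. Lions on the existence of solutions to linear evolution equations.

\subsection*{Main results}

\begin{theorem}[full Harnack inequality]\label{thm:main}
Let $\kappa\in(0,1]$, $R>0$ and $t_1<t_2<t_3<t_4$ satisfy
\begin{align}\label{eq:geometry}
t_3-t_2\ge\kappa R^\alpha,\qquad t_4-t_1\le R^\alpha/\kappa,\qquad (t_1-\kappa R^\alpha,t_4)\times B_{4R}(x_0)\subset I\times\Omega.
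\end{align}
Then every globally nonnegative solution $u$ to \eqref{eq:PDE} satisfies
\begin{align}\label{eq:main}
\sup_{(t_1,t_2)\times B_R(x_0)}u\le c\inf_{(t_3,t_4)\times B_R(x_0)}u,
\end{align}
where $c$ depends only on $d,\alpha_0,\lambda,\Lambda,\kappa$.
\end{theorem}

\begin{remark}\label{rem:compare}
We compare this statement with \cite[Theorem 1.1]{KaWe24}.
\begin{itemize}
\item[(i)] The kernels are the same, the constant is robust, and our class of solutions contains the one used there. In particular, $u$ is not assumed to be locally bounded.
\item[(ii)] The time intervals in \cite{KaWe24} are
\[
(t_1,t_2)=(t_0-2R^\alpha,t_0-R^\alpha),\qquad (t_3,t_4)=(t_0,t_0+R^\alpha),
\]
and $I$ is assumed to contain $(t_0-(4R)^\alpha,t_0+(4R)^\alpha)$. For $\alpha_0>1/2$ this is the case $\kappa=\min\{1/3,4^{\alpha_0}-2\}$ of Theorem~\ref{thm:main}.
\item[(iii)] For $\alpha\le1/2$ that assumption leaves no room before $t_1$, and it needs a small correction, see Example~\ref{ex}. If $(4R)^\alpha$ is replaced by $4R^\alpha$, then Theorem~\ref{thm:main} applies with $\kappa=1/3$ for every $\alpha_0\in(0,2)$.
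\end{itemize}
\end{remark}

The proof also covers solutions that change sign outside $\Omega$, as in \cite[Corollary 1.4]{KaWe24}. We write
\[
\tail(f;R,x_0)=(2-\alpha)\int_{\R^d\setminus B_R(x_0)}\frac{|f(y)|}{|y-x_0|^{d+\alpha}}\d y,\qquad \tail(f)=\tail(f;1,0).
\]

\begin{corollary}[Harnack inequality with tails]\label{cor:tail}
Assume \eqref{eq:geometry}, and let $u$ be a solution to \eqref{eq:PDE} with $u\ge0$ in $I\times\Omega$. Then, with $c=c(d,\alpha_0,\lambda,\Lambda,\kappa)$,
\begin{multline*}
\sup_{(t_1,t_2)\times B_R(x_0)}u+\int_{t_1}^{t_2}\tail(u_+(t);R,x_0)\d t\\
\le c\inf_{(t_3,t_4)\times B_R(x_0)}u+c\int_{t_1-\kappa R^\alpha}^{t_4}\tail(u_-(t);4R,x_0)\d t.
\end{multline*}
\end{corollary}

\subsection*{Related results}

For second order equations, the Harnack inequality is due to Moser \cite{Mos64}. For time-independent jumping kernels it was proved by probabilistic methods, with constants depending on $\alpha$, in \cite{BaLe02}, \cite{ChKu03}, \cite{CKW20}. Solutions in the whole space were treated analytically in \cite{Str19}.

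The proof in \cite{KaWe24} starts from the weak Harnack inequality of \cite{FeKa13}. That result requires Moser iterations for negative and for small positive exponents, a logarithmic estimate based on a weighted Poincar\'e inequality, and the lemma of Bombieri and Giusti \cite{BoGi72}. To this, \cite{KaWe24} adds a Caccioppoli inequality for powers of $u$ that controls the tail, a De Giorgi iteration, a separate estimate of the intermediate tail, and a covering argument that lowers the exponent from $2$ to $1$. Of these steps, we keep the De Giorgi iteration and an unweighted logarithmic estimate. The exponent is lowered in one line within the same iteration.

More recent proofs avoid the Bombieri--Giusti lemma in a different way and reach nonlinear problems. Ciani and Nakamura \cite{CiNa25} treat De Giorgi classes; in the linear case their tails are $L^{1+\eps}$ in time. Cassanello, De Filippis and Stanko \cite{CDS26}, building on work of Liao, combine local boundedness with a second De Giorgi iteration and remove the time gap. Both works obtain positivity from the interaction between $(u-k)_+$ and $(u-k)_-$ in the energy, a term exploited already in \cite{CCV11}. Under \eqref{eq:K} the resulting gain carries the factor $2-\alpha$, and the constants in these works depend on $\alpha$. They therefore do not give Theorem~\ref{thm:main}. Our argument is robust, but it uses that the equation is linear.

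The work closest to our method is that of Liao and Weidner \cite{LiWe24}. They test solutions in the whole space with a solution of the dual Cauchy problem in order to remove the waiting time, and they use the estimates of \cite{KaWe24} as an input. Here a dual Dirichlet problem serves to prove those estimates. For differential operators, the use of the adjoint equation goes back to \cite{Nas58}, \cite{FaSt86}; see also \cite{DiHi22}.

\subsection*{Strategy of proof}

As in \cite{Mos64} and \cite{KaWe24}, we combine an upper bound for subsolutions with a lower bound for supersolutions. We state both at unit scale and write $B_r=B_r(0)$.

\subsubsection*{Local boundedness}
The first estimate is a variant of \cite[Theorem 1.8]{KaWe24}.

\begin{theorem}[local boundedness]\label{thm:lb}
Let $r\in\{1,2\}$, $B=B_{r+1/2}$, $\tau\in(0,1]$ and $J=(t_0-2\tau,t_0)$, and assume $\overline J\times\overline B\subset I\times\Omega$. Then every subsolution $u$ to \eqref{eq:PDE} satisfies
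\[
\sup_{(t_0-\tau,t_0)\times B_r}u\le c_\tau\int_J\int_Bu_+\d x\d t+\tau\sup_{t\in J}\int_Bu_+(t)\d x+c_0\int_J\tail(u_+(t))\d t,
\]
where $c_\tau=c_\tau(d,\alpha_0,\lambda,\Lambda,\tau)$ and $c_0=2\cdot10^{d+2}\Lambda$.
\end{theorem}

We use De Giorgi's method \cite{DeG57} with the time-dependent levels introduced in \cite[Section 3.2]{KaWe24}. Nash's inequality takes the place of Sobolev's, which lets us start from $L^1$. Since $c_0$ does not depend on $\tau$, the last two terms are of order $\tau$ when $u\le1$. Together with a logarithmic estimate, this yields a growth lemma: a nonnegative supersolution that is at least $1$ on half of $B_1$ at one time is bounded below at later times.

\subsubsection*{Weak Harnack inequality}
The second estimate controls all the terms on the right-hand side above. It corresponds to \cite[Theorem 1.9]{KaWe24} combined with the improved weak Harnack inequality of \cite{LiWe24}. Our contribution is its proof.

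\begin{theorem}[weak Harnack inequality]\label{thm:whi}
Let $\kappa\in(0,1]$ and $t_1<t_2<t_3<t_4$ satisfy $t_3-t_2\ge\kappa$, $t_4-t_1\le1/\kappa$ and $(t_1,t_4)\times\overline{B_3}\subset I\times\Omega$. Then every globally nonnegative supersolution $u$ to \eqref{eq:PDE} satisfies
\[
\sup_{t_1<t<t_2}\int_{B_2}u(t)\d x+\int_{t_1}^{t_2}\tail(u(t))\d t\le c\inf_{(t_3,t_4)\times B_1}u,
\]
where $c=c(d,\alpha_0,\lambda,\Lambda,\kappa)$.
\end{theorem}

The idea is to cut $B_1$ into two halves along a median $\mu$ of $u(t_*)$, where $t_2<t_*<t_3$. From the half on which $u(t_*)\ge\mu$ we go forward in time, and the growth lemma gives $\mu\le c\inf u$. From the half $E$ on which $u(t_*)\le\mu$ we go backward in time. Let $v$ solve $\partial_tv+L_tv=0$ in a ball $B$, with $v=0$ outside $B$ and $v(t_*)=\one_E$. Formally,
\[
\frac{\mathrm d}{\mathrm dt}\int_Buv\d x=\int_{\R^d\setminus B}u\,L_tv\d y\ge2\int_B\int_{\R^d\setminus B}v(x)u(y)K(t;x,y)\d y\d x.
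\]
At time $t_*$ the integral of $uv$ is at most $\mu|B_1|$, and the same growth lemma bounds $v$ from below. So both the mass and the tail of $u$ at earlier times are at most $c\mu$.

\subsection*{Outline}
Section~\ref{sec:prelim} contains the solution concept and three standard lemmas. We prove Theorem~\ref{thm:lb} in Section~\ref{sec:lb} and Theorem~\ref{thm:whi} in Section~\ref{sec:whi}. They are combined in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

The letter $c$ denotes positive constants that depend only on $d,\alpha_0,\lambda,\Lambda$ and on the parameter $\tau$ or $\kappa$ of the statement being proved. We write $\|\cdot\|_p$ for the norm of $L^p(\R^d)$, and $L^1_\alpha=L^1(\R^d;(1+|x|)^{-d-\alpha}\d x)$. We set
\begin{align*}
\cE_t(f,g)&=\iint_{\R^d\times\R^d}(f(x)-f(y))(g(x)-g(y))K(t;x,y)\d y\d x,\\
[f]_D^2&=(2-\alpha)\iint_{D\times D}\frac{(f(x)-f(y))^2}{|x-y|^{d+\alpha}}\d y\d x,\qquad [f]=[f]_{\R^d}.
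\end{align*}
The space $H^{\alpha/2}(D)$ consists of all $f\in L^2(D)$ with $[f]_D<\infty$. For a ball $B$, let $H_B$ be the space of those $f\in H^{\alpha/2}(\R^d)$ that vanish outside $B$. Then $H_B\subset L^2(B)\subset H_B^*$ with dense embeddings, and $\langle\cdot,\cdot\rangle$ denotes the pairing. If $B\Subset\Omega$, then $\cE_t(f,g)$ converges absolutely for $f\in H^{\alpha/2}_{loc}(\Omega)\cap L^1_\alpha$ and $g\in H_B$. By symmetry,
\begin{align}\label{eq:disjoint}
\cE_t(f,g)=-2\iint g(x)f(y)K(t;x,y)\d y\d x\le0\qquad\text{if } f,g\ge0\text{ and } fg=0.
\end{align}

\begin{definition}[weak solutions]\label{def:sol}
A function
\[
u\in L^2_{loc}(I;H^{\alpha/2}_{loc}(\Omega))\cap L^1_{loc}(I;L^1_\alpha)\cap C(I;L^2_{loc}(\Omega))
\]
is a subsolution to \eqref{eq:PDE} if, for every ball $B\Subset\Omega$, we have $\partial_tu\in L^1_{loc}(I;L^2(B))+L^2_{loc}(I;H_B^*)$ and, for almost every $t\in I$,
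\[
\langle\partial_tu(t),\phi\rangle+\cE_t(u(t),\phi)\le0\qquad\text{for all } 0\le\phi\in H_B.
\]
It is a supersolution if $-u$ is a subsolution, and a solution if it is both. It is globally nonnegative if $u\ge0$ in $I\times\R^d$.
\end{definition}

In \cite{KaWe24} it is required that $\partial_tu\in L^1_{loc}(I;L^2_{loc}(\Omega))$, which implies $u\in C(I;L^2_{loc}(\Omega))$. So the solutions considered there are solutions in our sense. The larger class also contains the functions from Lemma~\ref{lem:lions} below.

\begin{lemma}[chain rule]\label{lem:chain}
Let $B\Subset B'$ be balls and $z\in L^2_{loc}(I;H^{\alpha/2}(B'))\cap C(I;L^2(B))$ with $\partial_tz\in L^1_{loc}(I;L^2(B))+L^2_{loc}(I;H_B^*)$. Assume one of the following:
\begin{itemize}
\item[(a)] $\Phi\in C^1(\R)$, both $\Phi'$ and $\eta$ are Lipschitz, and $\eta=0$ outside $B$;
\item[(b)] $\Phi(a)=a_+^2/2$, $\eta\equiv1$, and $z\le0$ outside $B$.
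\end{itemize}
Then $t\mapsto\int_B\eta^2\Phi(z)\d x$ is locally absolutely continuous, with derivative $\langle\partial_tz,\eta^2\Phi'(z)\rangle$.
\end{lemma}

\begin{proof}
The mollifications $z_n$ of $z$ in time satisfy the same assumptions. They are $C^1$ with values in $L^2(B)$, so the formula holds for them. On compact time intervals, $\eta^2\Phi'(z_n)$ converges to $\eta^2\Phi'(z)$ in $C(L^2(B))$. It is bounded in $L^2(H_B)$, hence converges weakly there. The two parts of $\partial_tz_n$ converge strongly in $L^1(L^2(B))$ and in $L^2(H_B^*)$. We can therefore pass to the limit in the integrated formula.
\end{proof}

\begin{lemma}[Dirichlet problem]\label{lem:lions}
Let $B$ be a ball, let $K$ satisfy \eqref{eq:K} for $t\in(0,T)$, and let $0\le v_0\in L^2(B)$. There is a nonnegative $v\in L^2(0,T;H_B)\cap C([0,T];L^2(B))$ with $\partial_tv\in L^2(0,T;H_B^*)$ and $v(0)=v_0$, such that $\langle\partial_tv,\phi\rangle+\cE_t(v,\phi)=0$ for almost every $t$ and all $\phi\in H_B$.
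\end{lemma}

\begin{proof}
The forms $\cE_t$ are measurable in $t$ and uniformly bounded on $H_B$, and $\cE_t(f,f)+\lambda\|f\|_2^2\ge\lambda\|f\|_{H_B}^2$. Under these hypotheses, Lions' theorem \cite[Theorem 10.9]{Bre11} gives all assertions except the sign. By Lemma~\ref{lem:chain}(b) and \eqref{eq:disjoint}, $\frac12\frac{\mathrm d}{\mathrm dt}\|v_-\|_2^2=\cE_t(v,v_-)\le0$. Hence $v_-=0$.
\end{proof}

The following robust inequalities are well known, see \cite{Nas58}, \cite{BBM01}, \cite{Pon04}. We include the usual subdivision argument, which gives both at once.

\begin{lemma}[Poincar\'e and Nash inequalities]\label{lem:nash}
Let $\theta=\alpha/(d+\alpha)$. There is $c=c(d)$ such that, for every ball $B$ of diameter at most $5$ and every $g\in H^{\alpha/2}(B)$ with mean value $\bar g$,
\begin{align}\label{eq:poincare}
\int_B(g-\bar g)^2\d x\le c\,[g]_B^2,
\end{align}
and such that, for every interval $J$ and every $f\in L^2(J;H^{\alpha/2}(\R^d)\cap L^1(\R^d))$,
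\begin{align}\label{eq:nash}
\int_J\|f\|_2^2\d t\le c\Big(\int_J[f]^2\d t\Big)^{1-\theta}\Big(\int_J\|f\|_1^2\d t\Big)^{\theta}.
\end{align}
\end{lemma}

\begin{proof}
For a convex open set $D$ and $g\in H^{\alpha/2}(D)$, put
\[
\omega(h)=\int_{D\cap(D-h)}(g(x+h)-g(x))^2\d x,\qquad W(s)=\int_{B_s}\omega(h)\d h.
\]
Inserting the midpoint gives $\omega(2h)\le4\omega(h)$, so $W(2s)\le2^{d+2}W(s)$. As $W$ is nondecreasing, it follows that $W(s)\ge(s/(2\rho))^{d+2}W(\rho)$ for $0<s\le\rho$. By Fubini's theorem,
\[
[g]_D^2=(2-\alpha)(d+\alpha)\int_0^\infty\frac{W(s)}{s^{d+\alpha+1}}\d s\ge\frac{W(\rho)}{(2\rho)^{d+2}}\,(2-\alpha)\int_0^\rho s^{1-\alpha}\d s=\frac{W(\rho)}{2^{d+2}\rho^{d+\alpha}}.
\]
For $D=B$ and $\rho=5$ this is \eqref{eq:poincare} when $B$ has diameter $5$, because then $W(5)=2|B|\int_B(g-\bar g)^2$. Smaller balls follow by scaling. For $D=\R^d$, we integrate $g(x)^2+g(y)^2=(g(x)-g(y))^2+2g(x)g(y)$ over $\{|x-y|<\rho\}$ and obtain
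\[
\|g\|_2^2\le c\rho^\alpha[g]^2+c\rho^{-d}\|g\|_1^2.
\]
Take $g=f(t)$, integrate over $J$, and optimize in $\rho$ to get \eqref{eq:nash}.
\end{proof}

\section{Proof of local boundedness}\label{sec:lb}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
We may assume $J=(0,2\tau)$. Let $m(t)=\int_Bu_+(t)\d x$ and $c_\tau=1/\delta$, where $\delta>0$ is chosen in Step 3. If $m\equiv0$ there is nothing to prove. Otherwise we divide $u$ by $\delta^{-1}\int_Jm+\tau\sup_Jm$, after which
\begin{align}\label{eq:normal}
\int_Jm\d t\le\delta,\qquad\sup_Jm\le1/\tau.
\end{align}
Let $\ell(t)=c_0\int_0^t\tail(u_+(t'))\d t'$. For $s\in[0,1]$ we define
\[
D_s=B_{r+(1-s)/4},\qquad Q_s=(s\tau,2\tau)\times D_s,\qquad w_s=(u-\ell-s)_+,\qquad Y(s)=\iint_{Q_s}w_s^2.
\]
The function $Y$ is finite and nonincreasing. We have to show that $Y(1)=0$.

\smallskip
\emph{Step 1: Energy estimate.} Let $0\le s<s+h\le1$ and $w=w_{s+h}$. Choose $\eta$ with $\one_{D_{s+h}}\le\eta\le\one_{D_{s+h/2}}$ and $|\nabla\eta|\le8/h$. By \eqref{eq:disjoint} and by expanding the products,
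\[
\cE_t(u,\eta^2w)\ge\cE_t(w,\eta^2w)=\cE_t(\eta w,\eta w)-\iint(\eta(x)-\eta(y))^2w(x)w(y)K\d y\d x.
\]
Testing with $\eta^2w$ and using Lemma~\ref{lem:chain}(a), we find
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|\eta w\|_2^2+\lambda[\eta w]^2+\ell'\int\eta^2w\d x\le\iint(\eta(x)-\eta(y))^2w(x)w(y)K\d y\d x.
\]
The set $D_s\times D_s$ contributes at most $ch^{-2}\int_{D_s}w^2$ to the right-hand side, since $2w(x)w(y)\le w(x)^2+w(y)^2$ and $(2-\alpha)\int_{B_5}|y|^{2-d-\alpha}\d y\le c$. The remaining part equals
\[
\int\eta^2(x)w(x)\Big(2\int_{\R^d\setminus D_s}w(y)K\d y\Big)\d x.
\]
Let $\eta(x)\ne0$. Then $|x-y|\ge h/8$ for $y\notin D_s$, and $|x-y|\ge|y|/10$ for $y\notin B$. As $w\le u_+$, the bracket is at most $ch^{-d-2}m(t)+\ell'(t)$. The terms containing $\ell'$ cancel. Using \eqref{eq:normal}, $w\le w_s$ and $w\le w_s^2/h$, we arrive at
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|\eta w\|_2^2+\lambda[\eta w]^2\le ch^{-d-3}\int_{D_s}w_s^2\d x.
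\]
Let $\chi(t)$ be $0$ for $t\le(s+h/2)\tau$, $1$ for $t\ge(s+h)\tau$, and affine in between. The function $f_{s,h}=\chi\eta w$ equals $w_{s+h}$ in $Q_{s+h}$, vanishes outside $Q_{s+h/2}$, and satisfies
\begin{align}\label{eq:energy}
\sup_J\|f_{s,h}\|_2^2+\int_J[f_{s,h}]^2\d t\le ch^{-d-3}Y(s).
\end{align}

\emph{Step 2: The recursion.} We bound $\|f_{s,h}(t)\|_1$ in two ways. First, it is at most $m(t)$. Second,
\[
0\le f_{s,h}\le\tfrac2h\,w_{s+h/2}^2\one_{Q_{s+h/2}}\le\tfrac2h\,f_{s,h/2}^2,
\]
so it is at most $ch^{-d-4}Y(s)$ by \eqref{eq:energy}. With $N=2d+8$ and \eqref{eq:normal}, this gives
\[
\int_J\|f_{s,h}\|_1^2\d t\le ch^{-N}\min\{\delta,Y(s)^2\}.
\]
Now \eqref{eq:nash} and \eqref{eq:energy} yield, with $c_1$ independent of $\delta$,
\begin{align}\label{eq:rec}
Y(s+h)\le c_1h^{-N}\,Y(s)^{1-\theta}\min\{\delta,Y(s)^2\}^\theta.
\end{align}

\emph{Step 3: Conclusion.} Let $\beta=N/\theta$ and $S=\sup_{0<s\le1}s^\beta Y(s)<\infty$. The first entry of the minimum in \eqref{eq:rec} gives
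\[
s^\beta Y(s)\le2^\beta c_1\delta^\theta\big((s/2)^\beta Y(s/2)\big)^{1-\theta},\qquad\text{hence}\qquad S^\theta\le2^\beta c_1\delta^\theta.
\]
Since $\theta\ge\alpha_0/(d+2)$, we can fix $\delta=\delta(d,\alpha_0,\lambda,\Lambda,\tau)$ so small that $2^{N+\beta}c_1S^\theta\le1$. We claim that $Y_j:=Y(1-2^{-j})\le2^{-\beta j}S$ for all $j\ge1$. For $j=1$ this follows from the definition of $S$. If it holds for $j$, then the second entry of the minimum gives
\[
Y_{j+1}\le c_12^{N(j+1)}Y_j^{1+\theta}\le2^Nc_1S^\theta\cdot2^{-\beta j}S\le2^{-\beta(j+1)}S.
\]
Thus $Y(1)\le\lim_jY_j=0$.
\end{proof}

\section{Proof of the weak Harnack inequality}\label{sec:whi}

\subsection{A growth lemma}

Combining a logarithmic estimate with local boundedness is an idea of Moser \cite{Mos60}; see \cite{GuIm21} for a recent use. Nonlocal logarithmic estimates appear in \cite{Kas09}, \cite{FeKa13}.

\begin{lemma}[growth lemma]\label{lem:growth}
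Let $r\in\{1,2\}$ and $0<\kappa<T\le1/\kappa$. Let $u$ be a globally nonnegative supersolution in $(0,T)\times B_{r+1}$ with $u\in C([0,T);L^2(B_{r+1}))$ and
\[
|\{u(0)\ge1\}\cap B_1|\ge\tfrac12|B_1|.
\]
Then $u\ge\gamma$ in $(\kappa,T)\times B_r$, where $\gamma=\gamma(d,\alpha_0,\lambda,\Lambda,\kappa)>0$.
\end{lemma}

\begin{proof}
Let $B=B_{r+1/2}$. Fix a Lipschitz function $\eta$ with compact support in $B_{r+1}$ such that $\one_B\le\eta\le1$ and $\int\eta^2\le|B|+|B_1|/4$. For $k\ge1$ to be chosen, put
\[
\eps=e^{-k},\qquad\Phi(a)=\log\frac{a+1}{a+\eps}\quad(a\ge0),\qquad g=\Phi(u),
\]
and extend $\Phi$ to a $C^1$ function that is affine for $a<0$. On $[0,\infty)$ the function $\Phi$ is decreasing and $0\le\Phi\le k$. Moreover, $\Phi(1)\le\log2$ and $\Phi(\eps)\ge k-\log2$.

Since $e^{-\Phi}$ is concave on $[0,\infty)$, it lies below its tangents. This means that
\[
\Phi'(a)(a-b)\ge e^{\Phi(a)-\Phi(b)}-1\qquad\text{for } a,b\ge0.
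\]
With $\phi=\eta^2\Phi'(u)\le0$ and $\xi=g(x)-g(y)$, we deduce
\begin{align*}
(u(x)-u(y))(\phi(x)-\phi(y))&\ge\eta(x)^2(e^\xi-1)+\eta(y)^2(e^{-\xi}-1)\\
&=\big(\eta(x)e^{\xi/2}-\eta(y)e^{-\xi/2}\big)^2-(\eta(x)-\eta(y))^2.
\end{align*}
For $x,y\in B$ the first square is $4\sinh^2(\xi/2)\ge\xi^2$. Testing with $\phi$ therefore gives
\[
\frac{\mathrm d}{\mathrm dt}\int\eta^2g\d x+\lambda[g]_B^2\le\cE_t(\eta,\eta)\le c.
\]
We have $g(0)\le k$, and $g(0)\le\log2$ on half of $B_1$. Hence, for $0<t<T$,
\begin{align}\label{eq:log}
\int_Bg(t)\d x+\lambda\int_0^t[g]_B^2\d t'\le k\big(|B|-\tfrac14|B_1|\big)+c.
\end{align}
Let $\sigma=|B_1|/(8|B|)$. By \eqref{eq:log}, the mean value $\bar g(t)$ over $B$ is at most $(1-2\sigma)k+c$. For large $k$ it follows that $g-\bar g\ge\sigma k$ on the set $A=\{u<\eps\}\cap((0,T)\times B)$. By \eqref{eq:poincare} and \eqref{eq:log},
\[
\sigma^2k^2|A|\le c\int_0^T[g]_B^2\d t\le ck,\qquad\text{so}\qquad|A|\le c/k.
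\]

The function $z=1-u/\eps$ is a subsolution, and $z_+\le\one_{\{u<\eps\}}$ in $(0,T)\times\R^d$. For $\tau<\kappa/2$ and $t_0\in(\kappa,T)$, Theorem~\ref{thm:lb} gives
\[
\sup_{(t_0-\tau,t_0)\times B_r}z\le c_\tau|A|+c\tau,
\]
with $c$ independent of $\tau$ and $k$. We choose first $\tau$ small and then $k$ large, so that the right-hand side is at most $1/2$. Then $u\ge\eps/2$ in $(\kappa,T)\times B_r$.
\end{proof}

\subsection{Duality}

A supersolution $u$ need not vanish outside $B$, so it is not a test function for the Dirichlet problem in $B$. We use $(v-\eps u)_+$ instead, which is admissible in both equations.

\begin{lemma}[duality inequality]\label{lem:dual}
Let $u$ be a globally nonnegative supersolution to \eqref{eq:PDE}, let $B\Subset\Omega$ be a ball, and let $[s,t_*]\subset I$. Let $0\le v\in L^2(s,t_*;H_B)\cap C([s,t_*];L^2(B))$ satisfy $\partial_tv\in L^2(s,t_*;H_B^*)$ and $\langle\partial_tv,\phi\rangle=\cE_t(v,\phi)$ for almost every $t$ and all $\phi\in H_B$. Then
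\[
\int_Bu(s)v(s)\d x+2\int_s^{t_*}\!\!\int_B\int_{\R^d\setminus B}v(t,x)u(t,y)K(t;x,y)\d y\d x\d t\le\int_Bu(t_*)v(t_*)\d x.
\]
\end{lemma}

\begin{proof}
Let $\eps>0$ and $z=v-\eps u$. Outside $B$ we have $z_+=0$ and $z_-=\eps u$. We apply Lemma~\ref{lem:chain}(b) to $v$ and to $z$. Using the two equations, the identity $v+\eps u=2v-z_++z_-$, and \eqref{eq:disjoint}, we obtain
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\int_B\frac{v^2-z_+^2}{2}\d x
&\ge\cE_t(v,v)-\cE_t(v+\eps u,z_+)\\
&=\cE_t(v-z_+,v-z_+)-\cE_t(z_-,z_+)\\
&\ge2\eps\int_B\int_{\R^d\setminus B}z_+(x)u(y)K\d y\d x.
\end{align*}
Moreover, $\frac12(v^2-z_+^2)=\int_0^\eps u\,(v-au)_+\d a$ lies between $\eps uz_+$ and $\eps uv$. Integrating in time and dividing by $\eps$, we get the assertion with $z_+$ in place of $v$ on the left-hand side. As $\eps\searrow0$ we have $z_+\nearrow v$, and monotone convergence finishes the proof.
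\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:whi}]
Let $t_*=(t_2+t_3)/2$, and let $\mu\ge0$ be a median of $u(t_*)$ in $B_1$. Thus both
\[
\{u(t_*)\ge\mu\}\cap B_1\qquad\text{and}\qquad E=\{u(t_*)\le\mu\}\cap B_1
\]
have measure at least $|B_1|/2$. Let $\gamma$ be the constant of Lemma~\ref{lem:growth} for the parameter $\kappa/2$. Then
\begin{align}\label{eq:forward}
\gamma\mu\le\inf_{(t_3,t_4)\times B_1}u.
\end{align}
This is trivial if $\mu=0$, and otherwise it is Lemma~\ref{lem:growth} applied to $u(t_*+\cdot)/\mu$.

Let $r\in\{1,2\}$. The kernel $K(t_*-t;x,y)$ satisfies \eqref{eq:K}. Let $\tilde v$ be the function given by Lemma~\ref{lem:lions} for this kernel, with $B=B_{r+1}$, $T=t_*-t_1$ and $v_0=\one_E$. Put $v(t)=\tilde v(t_*-t)$. Lemma~\ref{lem:growth} applied to $\tilde v$ shows that $v\ge\gamma$ in $(t_1,t_2)\times B_r$. By Lemma~\ref{lem:dual}, for $s\in(t_1,t_2)$,
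\[
\int_{B_r}u(s)\d x+2\int_s^{t_2}\!\!\int_{B_r}\int_{\R^d\setminus B_{r+1}}u(t,y)K(t;x,y)\d y\d x\d t\le\frac1\gamma\int_Eu(t_*)\d x\le c\mu.
\]
We keep the first term for $r=2$ and the second term for $r=1$. In the latter we have $|x-y|\le2|y|$, so \eqref{eq:K} gives
\[
\sup_{t_1<t<t_2}\int_{B_2}u(t)\d x+\int_{t_1}^{t_2}\tail(u(t);2,0)\d t\le c\mu.
\]
Since $\tail(u(t))\le2\int_{B_2}u(t)\d x+\tail(u(t);2,0)$, the theorem follows from \eqref{eq:forward}.
\end{proof}

\section{Proof of the main results}\label{sec:main}

We replace $u$ by $u(R^\alpha t,x_0+Rx)$ and $K$ by $R^{d+\alpha}K(R^\alpha t;x_0+Rx,x_0+Ry)$. This preserves \eqref{eq:K} and the time integrals of the tails. So we may assume $R=1$ and $x_0=0$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:lb} with $r=1$, $\tau=\kappa/2$ and every $t_0\in(t_1,t_2)$. This gives
\begin{align}\label{eq:final}
\sup_{(t_1,t_2)\times B_1}u\le c\sup_{t_1-\kappa<t<t_2}\int_{B_2}u_+(t)\d x+c\int_{t_1-\kappa}^{t_2}\tail(u_+(t))\d t.
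\end{align}
By Theorem~\ref{thm:whi}, with $t_1-\kappa$ and $\kappa/2$ in place of $t_1$ and $\kappa$, the right-hand side is at most $c\inf_{(t_3,t_4)\times B_1}u$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tail}]
We may assume that the last integral in the assertion is finite. Let $0\le\phi\in H_{B_{7/2}}$. Since $u_-=0$ in $B_4$, \eqref{eq:disjoint} and \eqref{eq:K} give $\cE_t(u_-,\phi)\ge-c_2\tail(u_-;4,0)\int\phi$ with $c_2=c_2(d,\Lambda)$. Therefore
\[
\tilde u(t)=u_+(t)+c_2\int_{t_1-\kappa}^t\tail(u_-(t');4,0)\d t'
\]
is a globally nonnegative supersolution in $(t_1-\kappa,t_4)\times B_{7/2}$. Estimate \eqref{eq:final} holds for solutions of any sign, and $u_+\le\tilde u$. It remains to apply Theorem~\ref{thm:whi} to $\tilde u$, with the same parameters as before.
\end{proof}

Finally, we justify Remark~\ref{rem:compare}(iii): the equation has to hold for some time before $t_1$.

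\begin{example}\label{ex}
Let $K=(2-\alpha)|x-y|^{-d-\alpha}$, and let $u$ be the corresponding heat kernel with pole at $(0,0)$. It is a smooth positive solution in $(0,4)\times B_4$, and $u(t,0)$ is a multiple of $t^{-d/\alpha}$. Take $R=1$ and $t_0=2$ in Remark~\ref{rem:compare}(ii). Then $(t_1,t_2)=(0,1)$, so the left-hand side of \eqref{eq:main} is infinite and the right-hand side is finite. Nevertheless, $(t_0-4^\alpha,t_0+4^\alpha)\subset(0,4)$ whenever $\alpha\le1/2$.
\end{example}

\end{document}
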